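\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=32mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem~A}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{ex}{Example}

\newcommand{\Syl}{\mathrm{Syl}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathcal{R}}

\begin{document}

\title[Real class sizes and solvability]{Real class sizes and solvability without the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using the classification of finite simple groups, Tong-Viet showed that the prime graph on the real class sizes of a non-solvable finite group cannot be disconnected. We give a short proof from Sylow's theorems and the odd order theorem. The odd order theorem is itself a consequence of the result.
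\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. Call $x\in G$ \emph{real} if it is conjugate to $x^{-1}$, and in that case call $|x^G|$ a \emph{real class size}. The graph $\Delta^*(G)$ has one vertex for each prime dividing a real class size, and distinct primes $p$ and $q$ are adjacent when some real class size is a multiple of $pq$. Dolfi, Navarro and Tiep \cite{DNT} showed that this graph never has more than two components. The purpose of this note is to give a simpler proof of the following result of Tong-Viet \cite[Theorem~A]{TV}.

\begin{thmA}
Every finite group $G$ for which $\Delta^*(G)$ is disconnected is solvable.
\end{thmA}

The proof in \cite{TV}, which is the only earlier one we know of, analyzes a minimal counterexample and depends on the classification of finite simple groups in several places. It uses the solution of Szep's conjecture \cite{FA}, a theorem on real elements of simple groups \cite[Theorem~4.1]{GNT}, an It\^o--Michler theorem for real classes assembled from \cite{GNT,IN,Tiep}, and separate arguments for $\mathrm{PSL}_2(q)$, $\mathrm{M}_{23}$ and $\mathrm{SL}_3(2)$.

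The proof below needs none of this, nor the bound on the number of components. It uses no induction on the group order and examines no simple group. Beyond Sylow's theorems and the first properties of $2$-groups, we assume only the Feit--Thompson theorem \cite{FT}: \emph{every finite group of odd order is solvable}. This assumption is the least one can hope for, since Theorem~A contains that theorem.

\begin{ex}
If $H$ is any group of odd order, then the real class sizes of $\Sym_3\times H$ are $1$, $2$ and $3$. So Theorem~A implies that $H$ is solvable.
\end{ex}

Here is the plan. Let $\pi$ be the vertex set of a component not containing $2$, and let $V$ be the set of real elements whose class sizes are $\pi$-numbers. If $G$ is not solvable, we show that $V$ is an elementary abelian $2$-subgroup. The last term $K$ of the derived series acts on $V$, and a single well-chosen element of $V$ shows that the Frattini subgroup of one Sylow $2$-subgroup of $K$ lies in another. From this we obtain a real element of odd prime order generating a subgroup that permutes with all Sylow $2$-subgroups of $K$. That element prevents $K$ from being perfect.

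Several ingredients have earlier sources, although we prove each of them here. Our starting point, Lemma~\ref{lem:centralizer}, is essentially \cite[Lemma~3.1]{TV}. The stabilizer of a conjugacy class under multiplication is a standard tool for coprime class sizes (see \cite{BHM}), and Bonazzi \cite{Bonazzi} has applied it to real classes. Modules in which each nonzero vector is centralized by a unique Sylow subgroup were studied by Casolo \cite{Casolo}. They also occur in \cite{Bonazzi}, where Theorem~A is assumed. In Proposition~\ref{prop:perfect}, the count of involutions in cosets is familiar from the theory of strongly embedded subgroups (see \cite{Bender}), and the last step adapts an argument of Kegel \cite{Kegel} on permutable subgroups.

\section{Real elements}

All groups are finite. For a set of primes $\pi$, a $\pi$-number is a positive integer with all its prime divisors in $\pi$, and a $\pi'$-number is one with no prime divisor in $\pi$. Thus $1$ is both. A group is \emph{$2$-closed} if it has a normal Sylow $2$-subgroup. Such groups are solvable by the Feit--Thompson theorem. We write $\RR(G)$ for the set of real elements of $G$ of odd prime order, so that $\RR(H)\subseteq\RR(G)$ whenever $H\le G$.

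Three facts will be used without comment. If $H,L\le G$ have coprime indices, then $G=HL$. If $K\unlhd G$ and $g\in G$, then $|K:\CC_K(g)|$ divides $|g^G|$. If $a^2=b^2=1$, then $a$ inverts every power of $ab$.

Both lemmas in this section are standard; compare \cite[Section~6]{DNT} and \cite[Lemma~2.2]{GNT}.

\begin{lem}\label{lem:real}
Let $G$ be a group.
\begin{enumerate}
\item[$(1)$] Each real element of $G$ is inverted by a $2$-element.
\item[$(2)$] A real element $x$ of odd class size satisfies $x^2=1$.
\item[$(3)$] If $D$ is a normal $2$-subgroup of $G$, then each element of $\RR(G/D)$ is the image of an element of $\RR(G)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $g$ inverts $x$, then so do all odd powers of $g$, and one of these is a $2$-element. This gives (1). In (2), inversion is a permutation of order at most $2$ of the set $x^G$ of odd size, so it has a fixed point.

For (3), write the given element as $Dx$, with $x$ of odd prime order, and let $Dg$ invert it. Both $\langle x\rangle$ and $\langle x\rangle^g$ are Sylow subgroups of $D\langle x\rangle$. After multiplying $g$ by an element of $D$, we may therefore assume that they are equal. Then $x^g\in\langle x\rangle\cap Dx^{-1}=\{x^{-1}\}$.
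\end{proof}

\begin{lem}\label{lem:intersection}
Suppose that $G$ is not $2$-closed, and let $S\in\Syl_2(G)$. Let $D$ be maximal under inclusion among the subgroups $S\cap T$ with $S\ne T\in\Syl_2(G)$, and put $N=\NN_G(D)$.
\begin{enumerate}
\item[$(1)$] $N/D$ has more than one Sylow $2$-subgroup, and any two of them intersect trivially.
\item[$(2)$] Each involution of $N/D$ inverts an element of $\RR(N/D)$.
\end{enumerate}
In particular, $\RR(G)\neq\emptyset$.
\end{lem}

\begin{proof}
Write $D=S\cap T$ and $P=\NN_S(D)$, so that $P>D$. Let $Q$ be a $2$-subgroup of $N$ with $Q\cap P>D$. By the maximality of $D$, any Sylow $2$-subgroup of $G$ containing $Q$ equals $S$, and so $Q\le S\cap N=P$. Hence $P\in\Syl_2(N)$, and $P$ meets every other Sylow $2$-subgroup of $N$ in $D$. There is another one, because $\NN_T(D)>D$ and so $\NN_T(D)\not\le S$. Now (1) follows from the conjugacy of Sylow subgroups.

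Given an involution $a\in N/D$, choose an involution $b$ in a Sylow $2$-subgroup not containing $a$. By (1), the dihedral group $\langle a,b\rangle$ is not a $2$-group. So some power of $ab$ has odd prime order, which proves (2). As $|N/D|$ is even by (1), the last assertion follows from (2) and Lemma~\ref{lem:real}(3).
\end{proof}

\section{Proof of Theorem A}

Let $G$ be a group with $\Delta^*(G)$ disconnected, and let $\pi$ be the vertex set of a component not containing $2$. Every real class size of $G$ is then a $\pi$-number or a $\pi'$-number. Put
\[
V=\{v\in G\mid v\text{ is real and }|v^G|\text{ is a $\pi$-number}\}.
\]
This is a union of conjugacy classes containing $1$, and $V\not\subseteq\ZZ(G)$ because $\pi\ne\emptyset$. By Lemma~\ref{lem:real}(2), we have $v^2=1$ for all $v\in V$. Consequently $|x^G|$ is an even $\pi'$-number for all $x\in\RR(G)$.

\begin{lem}\label{lem:centralizer}
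If $i\in V\setminus\ZZ(G)$, then $i$ commutes with no element of $\RR(G)$. In particular, $\CC_G(i)$ is $2$-closed.
\end{lem}

\begin{proof}
Suppose that $i$ commutes with $x\in\RR(G)$. Their class sizes are coprime, so $G=\CC_G(x)\CC_G(i)$, and some element of $\CC_G(i)$ inverts $x$. This element also inverts $ix$. Both $i$ and $x$ are powers of $ix$, so the real class size $|(ix)^G|$ is divisible by the $\pi$-number $|i^G|>1$ and by the $\pi'$-number $|x^G|>1$. This is impossible. The second assertion follows by applying Lemma~\ref{lem:intersection} to $\CC_G(i)$.
\end{proof}

The next result does not involve the graph. Recall that two subgroups $A$ and $P$ \emph{permute} if $AP=PA$, that is, if $AP$ is a subgroup. Recall also that the Frattini subgroup $\Phi(S)$ of a $2$-group $S$ is generated by the squares in $S$.

\begin{prop}\label{prop:perfect}
Let $K$ be a group generated by its $2$-elements, and let $S\in\Syl_2(K)$. Assume that
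\begin{enumerate}
\item[\textup{(a)}] $\Phi(S)$ lies in a Sylow $2$-subgroup of $K$ other than $S$, and
\item[\textup{(b)}] $\CC_K(x)$ acts transitively on $\Syl_2(K)$ for every $x\in\RR(K)$.
\end{enumerate}
Then $K$ is not perfect.
\end{prop}

\begin{proof}
By (a), we can apply Lemma~\ref{lem:intersection} to $K$ with a subgroup $D$ containing $\Phi(S)$. Put $N=\NN_K(D)$ and $\overline N=N/D$. Then $S\le N$, and $\overline S$ is a nontrivial elementary abelian Sylow $2$-subgroup of $\overline N$.

\medskip
(1) \emph{No element of $\RR(K)$ normalizes $S$.}

If $x\in\RR(K)$ normalizes $S$, then by (b) it normalizes every Sylow $2$-subgroup of $K$. By Lemma~\ref{lem:real}(1), one of these, say $P$, contains an element $t$ inverting $x$. Then $x^2=t^{-1}t^x\in P$, although $x^2$ has odd prime order.

\medskip
(2) \emph{$|\overline S|=2$.}

Let $B=\NN_{\overline N}(\overline S)$ and $n=|\overline N:B|>1$. The Sylow $2$-subgroups of $\overline N$ intersect trivially, and all involutions of $B$ lie in $\overline S$. So there are $(n-1)(|\overline S|-1)$ involutions outside $B$, and they lie in $n-1$ right cosets of $B$. If $|\overline S|>2$, then two distinct ones, $a$ and $b$, lie in the same coset. Thus $1\ne ab\in B$. An involution in $\langle ab\rangle$ would lie in $\overline S$ and commute with $a$, which is impossible since $\overline S\cap\overline S^{\,a}=1$. Hence $ab$ has odd order, and some power of it belongs to $\RR(\overline N)\cap B$. By Lemma~\ref{lem:real}(3), this power lifts to an element of $\RR(N)$ normalizing $S$, contrary to (1).

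\medskip
(3) \emph{$K$ has a nontrivial abelian quotient.}

By (2), Lemma~\ref{lem:intersection}(2) and Lemma~\ref{lem:real}(3), there is $x\in\RR(N)$ whose image is inverted by the generator of $\overline S$. Put $X=\langle x\rangle$. Then $XS$ is a subgroup, in which $XD$ has index $2$. Conjugating $XS$ by the elements of $\CC_K(x)$, we see from (b) that $X$ permutes with every Sylow $2$-subgroup of $K$.

The subgroups of $K$ that permute with every Sylow $2$-subgroup form a family closed under conjugation and joins. Choose a member $A$ maximal subject to the conditions that $X\le A$ and that $|A:X|$ is a power of $2$. If $t\in P\in\Syl_2(K)$, then $\langle A,A^t\rangle\le AP$, and $|AP:X|$ is a power of $2$. So $A^t=A$ by maximality. Since $K$ is generated by its $2$-elements, $A\unlhd K$.

The index $|AS:XS|$ is both odd and a power of $2$, so $A\le XS$. All $K$-conjugates of $x$ therefore lie in $XS$, and since they have odd order, they lie in $XD$. Thus $M=\langle x^K\rangle$ satisfies $X\le M\le XD$. It follows that $\OO_2(M)=M\cap D$, and that $M/\OO_2(M)$ is cyclic of odd prime order, generated by the image of $x$. As $x$ is real, $K$ acts nontrivially on this cyclic group. The automorphism group of a cyclic group is abelian, so (3) follows.
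\end{proof}

We can now prove Theorem~A.

\begin{theorem}
If $G$ is a finite group and $\Delta^*(G)$ has more than one component, then $G$ is solvable.
\end{theorem}

\begin{proof}
Keep $\pi$ and $V$ as above, and suppose that $G$ is not solvable.

\medskip
(1) \emph{If $i,j\in V$ and the class size of $v=ij$ is a $\pi'$-number, then $i^Gv=j^G$.}

Put $C=\CC_G(v)$. By coprimality, $G=\CC_G(i)C=\CC_G(j)C$. Since $iv=j$, we get
\[
i^Gv=\{i^cv\mid c\in C\}=\{j^c\mid c\in C\}=j^G.
\]

\medskip
(2) \emph{$V$ is an elementary abelian normal $2$-subgroup of $G$.}

It suffices to show that $V$ is closed under multiplication. Suppose that $i,j\in V$ and $v=ij\notin V$. As $v$ is real, $|v^G|$ is a $\pi'$-number greater than $1$. Consider the normal subgroup
\[
W=\{w\in G\mid i^Gw=i^G\}.
\]
Conjugating the equation in (1) gives $i^Gv^g=j^G=i^Gv$, so $v^gv^{-1}\in W$ for all $g\in G$. Since $v$ is not central, $W\ne1$. Also $i^G$ is a union of cosets of $W$, so $|W|$ divides $|i^G|$. Hence $|W|$ is odd and $i\notin\ZZ(G)$.

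Let $k\in i^G$. For each $w\in W$, the element $kw\in i^G$ is an involution, so $k$ inverts $w$. This applies to $i$ as well. Therefore $W$ contains an element of $\RR(G)$, and $ik$ centralizes $W$. By Lemma~\ref{lem:centralizer}, the real element $ik$ is either central or outside $V$. In both cases its class size is a $\pi'$-number, so (1) gives $i^G(ik)=k^G=i^G$. That is, $ik\in W$. As $|W|$ is odd, $ik=w^2$ for some $w\in W$, and then $k=iw^2=i^w$.

Thus $W$ is transitive on $i^G$, and $G=\CC_G(i)W$. But $W$ is normal of odd order, and $\CC_G(i)$ is $2$-closed by Lemma~\ref{lem:centralizer}. So $G$ is solvable, contrary to our assumption.

\medskip
(3) \emph{The contradiction.}

Let $K\ne1$ be the last term of the derived series of $G$, and let $S\in\Syl_2(K)$. Being perfect, $K$ has no nontrivial quotient of odd order, so it is generated by the conjugates of $S$. The normal subgroup $\CC_G(V)$ is solvable, by Lemma~\ref{lem:centralizer} and the fact that $V\not\le\ZZ(G)$. So it does not contain $K$, and hence it does not contain $S$.

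The $2$-group $S$ therefore fixes a nonidentity element $v\CC_V(S)$ of the nontrivial $2$-group $V/\CC_V(S)$. For $s\in S$ we have $v^s=vu$ with $u\in\CC_V(S)$, and so $v^{s^2}=vu^2=v$. Thus $v$ is centralized by $\Phi(S)$ but not by $S$.

By Lemma~\ref{lem:centralizer}, $\CC_K(v)$ has a normal Sylow $2$-subgroup $T$. The index $|K:\CC_K(v)|$ is a $\pi$-number, hence odd, so $T\in\Syl_2(K)$. We have $\Phi(S)\le T\ne S$, which is hypothesis (a) of Proposition~\ref{prop:perfect}.

Moreover $\CC_K(v)\le\NN_K(T)$, so $|K:\NN_K(T)|$ is a $\pi$-number. If $x\in\RR(K)$, then $|K:\CC_K(x)|$ divides the $\pi'$-number $|x^G|$, and so $K=\NN_K(T)\CC_K(x)$. This is hypothesis (b). By Proposition~\ref{prop:perfect}, $K$ is not perfect, a contradiction.
\end{proof}

\end{document}
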